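\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Baker--Akhiezer functions, cobordism, and elliptic genera of $\oM_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Krichever elliptic genus of $\oM_{0,n}$, twisted by arbitrary powers of all $n$ cotangent line bundles, as a single residue. More generally, we attach to every Hirzebruch genus a second-order differential operator whose eigenfunctions give all psi-class intersections on $\oM_{0,n}$. Its potential is determined by the genera of the permutohedral varieties. We classify the genera for which the construction is algebro-geometric, and obtain closed formulas for the $\chi_y$-genera of $\oM_{0,n}$ twisted at every marked point.
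\end{abstract}

\maketitle

\section{Introduction}

The $\chi_y$-genus of the moduli space $\oM_{0,n}$ of stable pointed rational curves is its Poincar\'e polynomial, which was found by Keel \cite{Keel}, Manin \cite{Manin} and Getzler \cite{Getzler}. Ellis-Bloor \cite{EB} recently gave recursions for the cobordism-valued psi-class intersections on $\oM_{0,n}$. They are solved there for the hyperbolic formal group law, which belongs to a singular cubic curve, with psi-classes at one marked point. In this article we treat the elliptic genus of a smooth cubic, with psi-classes at all of the marked points. The method applies to every genus. It is confined to rational curves, and we prove nothing about $\oM_{g,n}$ for $g>0$.

We work over $\C$. Let $\varphi$ be a Hirzebruch genus with values in a commutative $\Q$-algebra $R$ and characteristic series $Q(u)=1+Q_1u+Q_2u^2+\cdots$. Put
\[
\Phi(u)=\frac{Q(u)}{u},\qquad f(u)=\frac{1}{\Phi(u)},
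\]
so that $f$ is the exponential of the formal group law of $\varphi$. If $X$ is a smooth projective variety and $x_i$ are the Chern roots of $T_X$, we write
\[
\int_X^{\varphi}\gamma=\int_X\gamma\prod_iQ(x_i),\qquad \varphi(X,L)=\int_X^\varphi e^{c_1(L)},
\]
for a cohomology class $\gamma$ and a line bundle $L$. Let $L_i$ be the cotangent line bundle at the $i^{\text{th}}$ marked point of $\oM_{0,n}$, and let $\psi_i=c_1(L_i)$ be its ordinary first Chern class. All residues are formal. In particular, a function of $u$ and $s$ is expanded in $R(\!(u)\!)[\![s]\!]$, and its residue in $u$ is taken in each coefficient.

\subsection{Elliptic genera of $\oM_{0,n}$}

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Lambda\subset\C$. Fix $z\in\C\setminus\Lambda$ and $\alpha\in\C$, and set $\beta=\alpha-\zeta(z)$. The \textit{Krichever genus} \cite{Krichever,Hoehn} is defined by
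\begin{equation}\label{KricheverDef}
\Phi(u)=e^{\beta u}\,\frac{\sigma(u+z)}{\sigma(u)\,\sigma(z)}.
\end{equation}
Up to normalization, this is the two-variable elliptic genus twisted by a power of the canonical bundle. By a theorem of Totaro \cite{Totaro}, it records exactly those rational combinations of Chern numbers which are invariant under classical flops.

For a parameter $a$, let $I_a(s)$ be the power series with constant term $1$ which solves the following elliptic analogue of Bessel's equation:
\begin{equation}\label{EllipticBessel}
sI_a''+I_a'=\bigl(a+\beta+\zeta(z-s)+2s\,\wp(z-s)\bigr)I_a.
\end{equation}
We also set
\begin{equation}\label{EllipticJ}
J(s)=\frac{\sigma(z)}{\sigma(z-s)}\Res_{u=0}\frac{\sigma(z-s+u)}{\sigma(z-u)}\,e^{s\zeta(u)+2\beta u}\,du=s+\alpha s^2+\cdots.
\end{equation}

\begin{thm}\label{EllipticThm}
For $n\ge3$ and $a_1,\dots,a_n\in\Z$, the Krichever genus satisfies
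\[
\varphi\bigl(\oM_{0,n},L_1^{a_1}\otimes\dots\otimes L_n^{a_n}\bigr)=(n-3)!\,\Res_{s=0}\frac{I_{a_1}(s)\cdots I_{a_n}(s)}{J(s)^{n-2}}\,ds.
\]
\end{thm}

The series $J$ also satisfies a linear differential equation, given in Proposition \ref{JEquation}. It can be solved when $z$ is a half-period and $\alpha=0$. This is the case of the \textit{Ochanine genus} \cite{Ochanine}, whose exponential satisfies $(f')^2=1-2\delta f^2+\epsilon f^4$.

\begin{cor}\label{OchanineCor}
For the Ochanine genus, the formula of Theorem \ref{EllipticThm} holds with $J=f$ and
\[
sI_a''+I_a'=\Bigl(a-2\delta s+2\epsilon sf(s)^2+\epsilon\int_0^sf(x)^2\,dx\Bigr)I_a,\qquad I_a(0)=1.
\]
In particular, the $\widehat A$-genus of $\oM_{0,n}$ is
\[
\widehat A(\oM_{0,n})=(n-3)!\,\Res_{s=0}\biggl(\sum_{k\ge0}\frac{(s/4)^{2k}}{k!^2}\biggr)^{n}\frac{ds}{(2\sinh(s/2))^{n-2}}.
\]
\end{cor}

\subsection{A differential operator for every genus}

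Now let $\varphi$ be arbitrary. Let $\Pi_d$ be the permutohedral variety of dimension $d$, that is, the blow-up of $\P^d$ along all of its coordinate subspaces in order of increasing dimension. Define
\begin{equation}\label{PotentialDef}
I_0(s)=\biggl(\sum_{d\ge0}\varphi(\Pi_d)\frac{s^d}{d!}\biggr)^{1/2},\qquad U(s)=\frac{sI_0''(s)+I_0'(s)}{I_0(s)}.
\end{equation}
We call $U$ the \textit{potential} of $\varphi$. Let $I_a\in R[a][\![s]\!]$ be the solution of
\begin{equation}\label{Eigen}
\Bigl(s\frac{d^2}{ds^2}+\frac{d}{ds}-U(s)\Bigr)I_a=aI_a,\qquad I_a(0)=1.
\end{equation}
For $\gamma\in R[\![u]\!]$, put
\[
I[\gamma]=\gamma(\partial_a)I_a\big|_{a=0},\qquad J=I[-f(-u)].
\]

\begin{thm}\label{GeneralThm}
For $n\ge3$ and $\gamma_1,\dots,\gamma_n\in R[\![u]\!]$, we have
\[
\int_{\oM_{0,n}}^\varphi\gamma_1(\psi_1)\cdots\gamma_n(\psi_n)=(n-3)!\,\Res_{s=0}\frac{I[\gamma_1]\cdots I[\gamma_n]}{J^{n-2}}\,ds.
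\]
Moreover, every series $U\in R[\![s]\!]$ is the potential of exactly one genus.
\end{thm}

The cobordism psi-classes of \cite{EB} correspond to $-f(-\psi_i)$ under the Riemann--Roch theorem. Since the Lazard ring has no torsion, Theorem \ref{GeneralThm} for the universal genus determines all of their intersections. The dilaton equation of \cite{EB} becomes the cancellation of one factor of $J$. Proposition \ref{GL} expresses $U$ directly in terms of the $Q_d$.

The closest general result is the quantum Hirzebruch--Riemann--Roch theorem of Coates--Givental \cite{CG}. In genus zero it identifies the Lagrangian cone of the cobordism theory with a transform of the cohomological cone, taken in a different polarization. The space $W$ below is their polarization, and Proposition \ref{Factorization} is a form of their theorem for a point. We derive it from the localization argument of \cite{EB}. When $Q=1$, Theorem \ref{GeneralThm} reduces to the genus zero solution of topological gravity \cite{DW,IZ}. Inversion formulas of the same shape, with ordinary Bessel functions, are known for Weil--Petersson volumes \cite{KMZ,MT}. Our contribution is the operator \eqref{Eigen}, its evaluation for the elliptic genus, and the following classification.

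\subsection{Finite-gap genera}

Let $W\subset R(\!(u)\!)$ be the $R$-span of $\Phi,\Phi',\Phi'',\dots$. It is a point of Sato's Grassmannian, and the $I_a$ are Laplace transforms of its Baker--Akhiezer function. Take $R=\C$. We call $\varphi$ \textit{finite-gap} if $hW\subset W$ for some non-constant $h\in\C(\!(u)\!)$. This is the usual condition for $W$ to come from a sheaf on an algebraic curve \cite{SW}.

\begin{thm}\label{FiniteGapThm}
A genus is finite-gap if and only if it is a Krichever genus, or $\Phi$ has one of the forms
\[
e^{bu}\,\frac{P(e^{cu})}{e^{cu}-1},\qquad e^{bu}\,\frac{P(u)}{u},
\]
with $P$ a polynomial, $b\in\C$ and $c\in\C^*$.
\end{thm}

In the last two families the curve is rational. Theorem \ref{EllipticThm} therefore covers every genus whose curve has positive geometric genus.

\subsection{Twisted $\chi_y$-genera}

Recall that $\chi_y(X,L)=\sum_p\chi(X,\Omega_X^p\otimes L)y^p$. Define
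\[
\ell_a(s)=\sum_{k\ge0}\binom ak\frac{s^k}{k!},\qquad \omega(r)=\frac{y^2(e^r-1)+1-e^{-yr}}{y(1+y)}.
\]

\begin{prop}\label{ChiyProp}
For $n\ge3$ and $a_1,\dots,a_n\in\Z$, and with $s=(1+y)r$, we have
\begin{multline*}
\chi_y\bigl(\oM_{0,n},L_1^{a_1}\otimes\dots\otimes L_n^{a_n}\bigr)\\
=(n-3)!\,\Res_{r=0}\frac{(1+y)^2e^s}{(1+ye^s)^2}\prod_{i=1}^n\frac{\ell_{a_i}(s)+ye^s\ell_{a_i-1}(s)}{1+y}\cdot\frac{dr}{\omega(r)^{n-2}}.
\end{multline*}
\end{prop}

The case $y=0$ is Lee's formula \cite{Lee}. The case $a_1\ge0$, $a_2=\dots=a_n=0$ was computed in \cite{EB}, where the series $\omega$ also appears.

\section{The Baker--Akhiezer function of a genus}

\subsection{The space $W$}

The polar part of $\Phi^{(k)}$ is $(-1)^kk!\,u^{-k-1}$, and so
\begin{equation}\label{Splitting}
R(\!(u)\!)=W\oplus R[\![u]\!].
\end{equation}
Consider the skew-symmetric pairing $(v,w)=\Res_{u=0}v(-u)w(u)\,du$.

\begin{lem}\label{Isotropic}
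We have $(v,w)=0$ for all $v,w\in W$.
\end{lem}
\begin{proof}
Integration by parts gives $(v',w)=(v,w')$. Hence $(\Phi^{(j)},\Phi^{(k)})$ depends only on $j+k$. It is then both symmetric and skew-symmetric in $j$ and $k$.
\end{proof}

Let $t$ be a finite set of variables, and let $\tau\in R[\![t]\!]$ have no constant term. Since $e^{\tau/u}\equiv1$ modulo $(t)$, we can apply \eqref{Splitting} in each degree in $t$ in turn to get
\begin{equation}\label{SplittingTau}
R(\!(u)\!)[\![t]\!]=W[\![t]\!]\oplus e^{\tau/u}R[\![u,t]\!].
\end{equation}
We write $O(1)$ for a series with no negative powers of $u$.

\begin{defn}
The \textit{Baker--Akhiezer function} of $\varphi$ is the unique series $\Psi(u,s)\in W[\![s]\!]$ of the form $e^{s/u}(u^{-1}+O(1))$.
\end{defn}

Existence and uniqueness follow from \eqref{SplittingTau}, and $\Psi(u,0)=\Phi(u)$. The same decomposition gives the following fact, which we use repeatedly. For $c\in R[\![t]\!]$,
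\begin{equation}\label{Uniqueness}
v\in W[\![t]\!]\ \text{ and }\ v=e^{\tau/u}\bigl(cu^{-1}+O(1)\bigr)\quad\Longrightarrow\quad v=c\,\Psi(u,\tau).
\end{equation}

From now on we take as definitions
\begin{equation}\label{IDef}
I[\gamma](s)=\Res_{u=0}\gamma(u)\Psi(u,s)\,du,\qquad I_a=I[e^{au}],\qquad J=I[-f(-u)].
\end{equation}
Clearly $I[\gamma]=\gamma(\partial_a)I_a|_{a=0}$. Propositions \ref{ODE} and \ref{Permutohedral} will show that these are the series of the introduction. The coefficient of $s$ in $\Psi$ has leading term $u^{-2}$, so $J=s+O(s^2)$.

\begin{lem}\label{TwoPoint}
Let $\gamma,\eta\in R[\![u]\!]$. Suppose that $S$ belongs both to $\gamma(-u)+W[\![t]\!]$ and to $e^{\tau/u}R[\![u,t]\!]$. Then
\[
\Res_{u=0}\eta(u)S\,du=\int_0^\tau I[\gamma]\,I[\eta]\,ds.
\]
\end{lem}
\begin{proof}
Write $S=e^{\tau/u}(c+O(u))$. The exponentials cancel in the pairing $(S,\Psi(u,\tau))$, which therefore equals $c$. By Lemma \ref{Isotropic}, this pairing also equals $I[\gamma](\tau)$.

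If $\partial$ is the derivative in one of the variables $t$, then $\partial S$ lies in $W[\![t]\!]$ and has the form $e^{\tau/u}(c\,\partial\tau\cdot u^{-1}+O(1))$. By \eqref{Uniqueness},
\[
\partial S=\partial\tau\cdot I[\gamma](\tau)\,\Psi(u,\tau).
\]
Thus the two sides of the desired equality have the same partial derivatives. Both vanish at $t=0$.
\end{proof}

\subsection{The differential equation}

Write
\[
\Psi=e^{s/u}\bigl(u^{-1}+w(s)+w_2(s)u+\cdots\bigr).
\]

\begin{prop}\label{ODE}
The series $I_a$ is the unique solution of \eqref{Eigen} with $U=w+2sw'$.
\end{prop}
\begin{proof}
Differentiating the expansion of $\Psi$ gives
\begin{align}
e^{-s/u}\partial_s\Psi&=u^{-2}+wu^{-1}+O(1),\label{Ds}\\
e^{-s/u}\partial_s^2\Psi&=u^{-3}+wu^{-2}+(w_2+2w')u^{-1}+O(1),\label{Dss}\\
e^{-s/u}\partial_u\Psi&=-s\bigl(u^{-3}+wu^{-2}+w_2u^{-1}\bigr)-u^{-2}+O(1).\notag
\end{align}
The space $W$ is stable under $\partial_u$, so all three derivatives of $\Psi$ lie in $W[\![s]\!]$. By \eqref{Uniqueness},
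\[
(s\partial_s^2+\partial_s+\partial_u)\Psi=(w+2sw')\Psi.
\]
We multiply by $e^{au}$ and take the residue. The term $\partial_u\Psi$ contributes $-aI_a$, which proves the equation, and $I_a(0)=\Res e^{au}\Phi\,du=1$. The solution is unique because $s\partial_s^2+\partial_s$ sends $s^k$ to $k^2s^{k-1}$.
\end{proof}

\subsection{The potential}

We compute $w$ from an integral equation of Gelfand--Levitan type \cite{GL}. Define
\[
G(x,y)=\sum_{j,k\ge0}Q_{j+k+1}\binom{j+k}{j}\frac{(-x)^j}{j!}\frac{(-y)^k}{k!}.
\]

\begin{prop}\label{GL}
We have
\[
w(s)=G(s,s)+\sum_{m\ge1}\int_{[0,s]^m}G(s,x_1)G(x_1,x_2)\cdots G(x_m,s)\,dx_1\cdots dx_m.
\]
The map $\varphi\mapsto w+2sw'$ is a bijection from $R$-valued genera to $R[\![s]\!]$.
\end{prop}
\begin{proof}
Expand $\Psi=\sum_{k\ge0}c_k(s)u^{-k-1}+\sum_{j\ge0}b_j(s)u^j$. Since $\Psi\in W[\![s]\!]$, it equals $\sum_k(-1)^kc_k\Phi^{(k)}/k!$, and so
\begin{equation}\label{bFromc}
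b_j=\sum_{k\ge0}(-1)^k\binom{j+k}{j}Q_{j+k+1}\,c_k.
\end{equation}
Set $A(s,x)=\sum_jb_j(s)(-x)^j/j!$. Differentiation in $s$ verifies the identity
\[
u^j+\int_0^s\frac{(-x)^j}{j!}\frac{e^{x/u}}{u}\,dx=e^{s/u}\sum_{i=0}^j\frac{(-s)^i}{i!}u^{j-i}.
\]
It follows that
\[
\frac{e^{s/u}}{u}+\int_0^sA(s,x)\frac{e^{x/u}}{u}\,dx+\sum_{j\ge0}b_ju^j=e^{s/u}\bigl(u^{-1}+A(s,s)+O(u)\bigr).
\]
The difference between this series and $\Psi$ contains only negative powers of $u$, and it lies in $e^{s/u}R[\![u,s]\!]$. Its lowest term in $s$ must vanish, so the difference is zero. Therefore $w=A(s,s)$ and
\[
c_k=\frac{s^k}{k!}+\int_0^sA(s,y)\frac{y^k}{k!}\,dy.
\]
Substituting into \eqref{bFromc} gives
\[
A(s,x)=G(s,x)+\int_0^sA(s,y)G(y,x)\,dy,
\]
and iterating proves the formula for $w$.

By that formula, the coefficient of $s^d$ in $w+2sw'$ is
\[
(-1)^d\frac{(2d+1)!}{d!^3}Q_{d+1}
\]
plus a polynomial in $Q_1,\dots,Q_d$. This proves the second statement.
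\end{proof}

\section{Localization}

\subsection{Stable maps of degree one}

Fix $\gamma_1,\dots,\gamma_n\in R[\![u]\!]$ and variables $t=(t_1,\dots,t_n)$, and let $T(u)=\sum_it_i\gamma_i(u)$. Define
\[
\lla\eta_1,\dots,\eta_k\rra=\sum_{\substack{m\ge0\\k+m\ge3}}\frac{1}{m!}\int_{\oM_{0,k+m}}^\varphi\prod_{i=1}^k\eta_i(\psi_i)\prod_{j=1}^mT(\psi_{k+j}).
\]
For $\gamma\in R[\![u]\!]$, we set
\begin{align*}
E(u)&=f(u)+T(-u)+\lla\Phi(u-\psi)\rra,\\
S_\gamma(u)&=\gamma(-u)+\lla\gamma,\Phi(u-\psi)\rra.
\end{align*}
Here $\Phi(u-\psi)=\sum_k\Phi^{(k)}(u)(-\psi)^k/k!$. In particular, both brackets belong to $W[\![t]\!]$. Note also that $\partial E/\partial t_i=S_{\gamma_i}$, and that
\begin{equation}\label{Reproducing}
\Res_{u=0}\eta(u)\Phi(u-\psi)\,du=\eta(\psi)\qquad\text{for }\eta\in R[\![u]\!].
\end{equation}
Put $\E=\Phi E$, so that $\E\equiv1$ modulo $(t)$. The next lemma is the localization identity of \cite{EB}, with psi-classes inserted at every point.

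\begin{lem}\label{Regular}
For every $\gamma$, the product $S_\gamma(u)\,\E(-u)$ belongs to $R[\![u,t]\!]$.
\end{lem}
\begin{proof}
Let $\C^*$ act on $\P^1$ with tangent weight $u$ at $0$. Then $\C^*$ acts on $X_m=\oM_{0,m+1}(\P^1,1)$, which is the smooth projective Fulton--MacPherson space \cite{FM}. The equivariant integral
\begin{equation}\label{GraphIntegral}
\sum_{m\ge0}\frac{1}{m!}\int_{X_m}^\varphi\mathrm{ev}_1^*[0]\cdot\gamma(\psi_1)\prod_{j=2}^{m+1}T(\psi_j)
\end{equation}
lies in $R[\![u,t]\!]$. We evaluate it with the Atiyah--Bott formula \cite{AB}. Each equivariant Chern root $x$ of the normal bundle of a fixed component contributes a factor $Q(x)/x=\Phi(x)$.

A fixed component is specified by the set $B$ of markings which lie over $0$. It is the product of a factor for $0$ and a factor for $\infty$. The factor for $0$ is as follows.
\begin{itemize}
\item If $B$ is empty, it is a point with no normal directions.
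\item If $|B|=1$, it is a point with normal weight $u$. The psi-class of the marking restricts to $-u$.
\item If $|B|\ge2$, it is $\oM_{0,B\cup\{\bullet\}}$. Moving and smoothing the node give the normal roots $u$ and $u-\psi_\bullet$. The psi-classes of the markings restrict to the ordinary ones.
\end{itemize}
The factor for $\infty$ has the same description, with $-u$ in place of $u$.

The class $\mathrm{ev}_1^*[0]$ restricts to $u$ if $1\in B$, and to zero otherwise. The sum over all fixed components is therefore
\[
u\Phi(u)S_\gamma(u)\cdot\Phi(-u)E(-u).
\]
Since $u\Phi(u)$ is a unit of $R[\![u]\!]$, the lemma follows.
\end{proof}

\begin{prop}\label{Factorization}
There is a series $\tau\in R[\![t]\!]$ without constant term such that $e^{-\tau/u}\E$ is a unit of $R[\![u,t]\!]$. Moreover, $S_\gamma\in e^{\tau/u}R[\![u,t]\!]$ for every $\gamma$.
\end{prop}
\begin{proof}
Let $P(u)$ be the polar part of $\log\E$, and let $D=\sum_it_i\,\partial/\partial t_i$. We have $D\E=\Phi\sum_it_iS_{\gamma_i}$. By Lemma \ref{Regular}, the series $u\,(D\E)(u)\,\E(-u)$ has no negative powers of $u$. Dividing by a unit of $R[\![u,t]\!]$, we get
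\begin{equation}\label{LogRegular}
u\,(D\log\E)\,e^{P(u)+P(-u)}\in R[\![u,t]\!].
\end{equation}

We show by induction on $m$ that the part of $P$ of degree $m$ in $t$ is a multiple of $u^{-1}$. If this holds in degrees less than $m$, then $P(u)+P(-u)$ vanishes in those degrees. As $D\log\E$ has no term of degree zero, the part of \eqref{LogRegular} of degree $m$ is $mu$ times the corresponding part of $\log\E$. This completes the induction.

Thus $P=\tau/u$ for some $\tau$, which is the first statement. The second now follows from Lemma \ref{Regular}.
\end{proof}

\subsection{Permutohedral varieties}

\begin{prop}\label{Permutohedral}
We have $I_0(s)^2=\sum_{d\ge0}\varphi(\Pi_d)s^d/d!$.
\end{prop}
\begin{proof}
Let $Y_m$ be the blow-up of $(\P^1)^m$ along the loci $\{x_i=0\text{ for all }i\in B\}$, in order of increasing dimension. The diagonal action of $\C^*$ lifts to $Y_m$.

Consider the fixed point of $(\P^1)^m$ with $x_i=0$ for $i\in B$ and $x_i=\infty$ otherwise. Over its affine chart, $Y_m$ is the product of $\C^{m-|B|}$ with the blow-up of $\C^B$ along all coordinate subspaces. If $B$ is not empty, the latter is the total space of a line bundle $N$ over $\Pi_{|B|-1}$, and $\C^*$ scales its fibres. Localization gives
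\[
\sum_{m\ge0}\frac{s^m}{m!}\int_{Y_m}^\varphi1=S\,e^{s\Phi(-u)},\qquad S=1+\sum_{k\ge1}\frac{s^k}{k!}\int_{\Pi_{k-1}}^\varphi\Phi(u+c_1(N)).
\]
The equivariant integrals on the left have no negative powers of $u$. Hence $S$ lies in $e^{s/u}R[\![u,s]\!]$, as well as in $1+W[\![s]\!]$. Lemma \ref{TwoPoint} with $\gamma=\eta=1$ yields
\[
\sum_{k\ge1}\varphi(\Pi_{k-1})\frac{s^k}{k!}=\int_0^sI_0(x)^2\,dx,
\]
and we differentiate.
\end{proof}

\subsection{The residue formula}

\begin{proof}[Proof of Theorem \ref{GeneralThm}]
By Propositions \ref{ODE} and \ref{Permutohedral}, the series \eqref{IDef} agree with those of the introduction, and the potential \eqref{PotentialDef} equals $w+2sw'$. The last sentence of the theorem is then contained in Proposition \ref{GL}.

Let $\tau$ be as in Proposition \ref{Factorization}. Since $E\in e^{\tau/u}uR[\![u,t]\!]$, the pairing $(E,\Psi(u,\tau))$ is zero. By Lemma \ref{Isotropic}, only the terms $f(u)+T(-u)$ of $E$ contribute to it. Therefore
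\begin{equation}\label{StringEq}
J(\tau)=\sum_{i=1}^nt_i\,I[\gamma_i](\tau).
\end{equation}
Next, Lemma \ref{TwoPoint} applied to $S_{\gamma_1}$, together with \eqref{Reproducing}, gives
\begin{equation}\label{TwoPointEq}
\lla\gamma_1,\gamma_2\rra=\int_0^\tau I[\gamma_1]\,I[\gamma_2]\,ds.
\end{equation}

Recall the Lagrange inversion formula. If $h(x)\in R[\![t,x]\!]$ vanishes at $t=0$ and $x_0\in(t)$ solves $x_0=h(x_0)$, then every power series $F$ satisfies
\[
F(x_0)-F(0)=\sum_{m\ge1}\frac1m\Res_{x=0}\frac{h(x)^m}{x^m}\,dF.
\]
We apply this to \eqref{StringEq} and \eqref{TwoPointEq} in the coordinate $x=J(s)$, and obtain
\[
\lla\gamma_1,\gamma_2\rra=\sum_{m\ge1}\frac1m\Res_{s=0}\frac{I[\gamma_1]\,I[\gamma_2]}{J^m}\Bigl(\sum_it_iI[\gamma_i]\Bigr)^m\,ds.
\]
The theorem follows on comparing the coefficients of $t_3\cdots t_n$.
\end{proof}

\section{Elliptic genera and their degenerations}

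\subsection{The Krichever genus}

Let $\Phi$ be given by \eqref{KricheverDef}. Translation by a period multiplies $\Phi$ by a constant, which we call a multiplier of $\Phi$.

\begin{lem}\label{EllipticW}
The space $W$ consists of the Laurent expansions of the meromorphic functions on $\C$ which have the same multipliers as $\Phi$ and no poles outside $\Lambda$. Moreover,
\[
\Psi(u,s)=e^{s\zeta(u)+\beta u}\,\frac{\sigma(u+z-s)}{\sigma(u)\,\sigma(z-s)}.
\]
\end{lem}
\begin{proof}
The derivatives of $\Phi$ are functions of the stated kind. Conversely, given such a function, we can subtract an element of $W$ to make it entire. If $v$ is the result, then $v/\Phi$ is an elliptic function with at most one simple pole modulo $\Lambda$. It is therefore constant, and it vanishes at $0$, so $v=0$.

Suppose that translation by a period adds $\eta$ to $\zeta$. It then multiplies $e^{s\zeta(u)}$ by $e^{s\eta}$, and $\sigma(u+z-s)/\sigma(u)$ by $e^{(z-s)\eta}$. The multipliers of the displayed function are thus independent of $s$, and its Taylor coefficients in $s$ lie in $W$. Since $\zeta(u)=u^{-1}+O(u^3)$, it has the form $e^{s/u}(u^{-1}+O(1))$.
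\end{proof}

\begin{proof}[Proof of Theorem \ref{EllipticThm}]
Lemma \ref{EllipticW} gives $w=\beta+\zeta(z-s)$, and so $w'=\wp(z-s)$. By Proposition \ref{ODE}, equation \eqref{Eigen} becomes \eqref{EllipticBessel}. We also have
\[
-f(-u)=e^{\beta u}\,\frac{\sigma(u)\,\sigma(z)}{\sigma(z-u)},
\]
so that \eqref{IDef} gives \eqref{EllipticJ}. Now apply Theorem \ref{GeneralThm} with $\gamma_i=e^{a_iu}$.
\end{proof}

\begin{exmp}
Write $p=\wp(z)$ and $p'=\wp'(z)$. The first terms of the two series are
\begin{align*}
I_0&=1+\alpha s+\frac{\alpha^2+3p}{4}s^2+\frac{\alpha^3+15\alpha p-10p'}{36}s^3+\cdots,\\
J&=s+\alpha s^2+\frac{2\alpha^2+3p}{6}s^3+\frac{4\alpha^3+24\alpha p-13p'}{72}s^4+\cdots.
\end{align*}
Theorem \ref{EllipticThm} gives $\varphi(\oM_{0,4})=2\alpha$ and
\[
\varphi(\oM_{0,5})=\tfrac52\alpha^2+\tfrac92p,\qquad\varphi(\oM_{0,6})=\tfrac23\alpha^3+22\alpha p-\tfrac{17}{3}p'.
\]
Since $\log Q=\alpha u-pu^2/2-p'u^3/6+\cdots$, these values agree with the Chern numbers $(c_1^2,c_2)=(5,7)$ of $\oM_{0,5}$ and $(c_1^3,c_1c_2,c_3)=(4,24,34)$ of $\oM_{0,6}$.
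\end{exmp}

\begin{rem}
By Proposition \ref{Permutohedral}, the square of the solution $I_0$ of \eqref{EllipticBessel} is the exponential generating function of the Krichever genera of the permutohedral varieties.
\end{rem}

\begin{prop}\label{JEquation}
For the Krichever genus, we have
\begin{equation}\label{JODE}
J''-\bigl(2\wp(z-s)+\wp(z)\bigr)J=\Res_{u=0}\Phi(u)\Psi(u,s)\,du.
\end{equation}
If $2z\notin\Lambda$, the right-hand side equals
\[
\widetilde I_0'+\bigl(\zeta(z)+\zeta(z-s)-\zeta(2z-s)\bigr)\widetilde I_0,
\]
where a tilde means that $(z,\beta)$ is replaced by $(2z,2\beta)$.
\end{prop}
\begin{proof}
Lemma \ref{EllipticW} shows that $\wp W\subset W$. As $\wp(u)=u^{-2}+O(u^2)$, equations \eqref{Dss} and \eqref{Uniqueness} give Lam\'e's equation
\[
\partial_s^2\Psi-\wp(u)\Psi=2\wp(z-s)\Psi.
\]
The addition formula for $\sigma$ gives $\Phi(u)\Phi(-u)=\wp(z)-\wp(u)$, and hence
\[
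-f(-u)\bigl(\wp(u)-\wp(z)\bigr)=\Phi(u).
\]
Multiplying Lam\'e's equation by $-f(-u)$ and taking the residue proves \eqref{JODE}.

If $2z\notin\Lambda$, then $\Phi\Psi$ belongs to $\widetilde W[\![s]\!]$ by Lemma \ref{EllipticW}. It has the form $e^{s/u}(u^{-2}+(\alpha+w)u^{-1}+O(1))$. By \eqref{Ds} and \eqref{Uniqueness},
\[
\Phi\Psi=\partial_s\widetilde\Psi+(\alpha+w-\widetilde w)\widetilde\Psi,
\]
and the residue of this identity is the stated expression.
\end{proof}

\subsection{The Ochanine genus}

\begin{proof}[Proof of Corollary \ref{OchanineCor}]
All coefficients involved are polynomials in $\delta$ and $\epsilon$, so we may assume that $\epsilon(\delta^2-\epsilon)\ne0$. The Ochanine genus is then a Krichever genus with $2z\in\Lambda$ and $\alpha=0$. The function $\Phi$ is odd, and the half-period formulas give
\[
\Phi(u)^2=\wp(u)-\wp(z),\qquad\wp(z)=-\tfrac23\delta,\qquad\wp(z-s)=\wp(z)+\epsilon f(s)^2.
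\]
Since $w(s)=\int_0^s\wp(z-x)\,dx$, equation \eqref{EllipticBessel} takes the stated form.

Because $\Phi$ is odd, the right-hand side of \eqref{JODE} is $-(\Phi,\Psi)$, which vanishes by Lemma \ref{Isotropic}. Thus $J''=(-2\delta+2\epsilon f^2)J$. The series $f$ solves this equation with the same initial conditions, so $J=f$.

For the $\widehat A$-genus we have $\delta=-1/8$, $\epsilon=0$ and $f(s)=2\sinh(s/2)$. The equation for $I_0$ becomes $sI_0''+I_0'=sI_0/4$, whose solution is the displayed Bessel series.
\end{proof}

\begin{exmp}
The Ochanine genera of $\oM_{0,5}$ and $\oM_{0,7}$ are $-3\delta$ and $(65\delta^2+25\epsilon)/2$. At $\delta=\epsilon=1$ we recover the signatures $1-5+1$ and $1-42+127-42+1$.
\end{exmp}

\subsection{Twisted $\chi_y$-genera of $\oM_{0,n}$}

\begin{proof}[Proof of Proposition \ref{ChiyProp}]
We work over $\Q(y)$. Let $x=e^u-1$, and take
\[
\Phi=\frac{1+ye^{-u}}{(1+y)(1-e^{-u})}=\frac1x+\frac1{1+y}.
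\]
By the Hirzebruch--Riemann--Roch theorem, $\chi_y(X,L)=(1+y)^{\dim X}\varphi(X,L)$.

The derivative $\Phi^{(k)}$ is a polynomial of degree $k+1$ in $1/x$. For $k\ge1$, this polynomial vanishes at $0$ and $-1$. Hence $W$ is the space of polynomials $P(1/x)$ with $P(-1)=-yP(0)$. Since $1/x+1/2=u^{-1}+O(u)$, it follows that
\[
\Psi=e^{s/2}e^{s/x}\Bigl(\frac1x+c\Bigr),\qquad c=\frac1{1+ye^s}.
\]
We compute residues in the coordinate $x$, using $du=dx/(1+x)$. This gives
\[
I_a=e^{s/2}\bigl(c\,\ell_a+(1-c)\ell_{a-1}\bigr)=e^{s/2}\,\frac{\ell_a+ye^s\ell_{a-1}}{1+ye^s},\qquad I_0=\frac{(1+y)e^{s/2}}{1+ye^s}.
\]
With $\theta=y/(1+y)$, we have $-f(-u)=x/(1+\theta x)$. By partial fractions,
\begin{align*}
J&=e^{s/2}\Res_{x=0}\frac{(1+cx)\,e^{s/x}\,dx}{(1+x)(1+\theta x)}\\
&=(1+y)e^{s/2}\Bigl((1-c)(1-e^{-s})+\frac{c-\theta}{\theta}(1-e^{-\theta s})\Bigr)=(1+y)\,I_0\,\omega(r).
\end{align*}
The result follows by substituting these expressions into Theorem \ref{GeneralThm}.
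\end{proof}

\subsection{Classification of finite-gap genera}

\begin{proof}[Proof of Theorem \ref{FiniteGapThm}]
Let $A=\{h\in\C(\!(u)\!):hW\subset W\}$. If $h\in A$ has no pole, then $(h-h(0))\Phi$ lies in $W\cap\C[\![u]\!]=0$, so $h$ is constant. The identity $h'v=(hv)'-hv'$ shows that $A$ is stable under $\partial_u$.

Suppose that $A\ne\C$. Then $A$ contains elements with poles of every sufficiently large order. It follows that $A$ is a finitely generated domain of dimension one. Its normalization $\overline A$ is the coordinate ring of $X\setminus\{o\}$, where $X$ is a smooth projective curve and $u$ is a formal parameter at $o$.

By Seidenberg's theorem \cite{Seidenberg}, a derivation of a Noetherian domain containing $\Q$ preserves its normalization. Thus $\partial_u$ is a regular vector field on $X$ which does not vanish at $o$. There are three possibilities:
\begin{itemize}
\item $X=\C/\Lambda$, with coordinate $u$;
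\item $X=\P^1$, with coordinate $e^{cu}$;
\item $X=\P^1$, with coordinate $u$.
\end{itemize}

The submodule $A\Phi$ has finite codimension in $W$. Therefore $\Phi^{-1}W$ is a fractional ideal of $A$, and $\rho=\Phi'/\Phi$ is a rational function on $X$. The fractional ideal $\overline A\,\Phi^{-1}W$ contains $1$ and is stable under $\partial_u+\rho$. Let $g$ be a local generator of it at a point of $X\setminus\{o\}$. Then $1/g$ and $\rho+g'/g$ are regular at that point.

If $\partial_u$ vanishes at the point, then $g'/g$ is regular there, and hence so is $\rho$. Otherwise $\rho\,du$ has at most a simple pole, whose residue is a non-negative integer. At $o$, the form $\rho\,du$ has a simple pole with residue $-1$.

When $X=\C/\Lambda$, the residues sum to zero, so $\rho=\beta+\zeta(u+z)-\zeta(u)$ for some $z\notin\Lambda$ and $\beta\in\C$. This is \eqref{KricheverDef}. When $X=\P^1$, integrating the partial fraction expansion of $\rho$ gives the two remaining forms.

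It remains to show that all of these genera are finite-gap. For the Krichever genus, $\wp\in A$ by Lemma \ref{EllipticW}. In the other two cases we may take $b=0$, since multiplying $\Phi$ by $e^{bu}$ multiplies $W$ by $e^{bu}$. Choose $d\ge\max(1,\deg P)$.

If $\Phi=P(u)/u$, then
\[
u^{-d-1}\C[u^{-1}]\subset W\subset u^{d-1}\C[u^{-1}],
\]
and so $u^{-2d}\in A$.

Finally, let $\Phi=P(x)/(x-1)$ with $x=e^{cu}$. Every element of $W$ is a rational function of $x$ which is regular on $\C\setminus\{1\}$ and has a pole of order at most $d-1$ at infinity. Let $V$ be the space of rational functions which have poles only at $1$, vanish at infinity, and vanish to order at least $d$ at $0$. The operator $\prod_{j=0}^{d-1}(\partial_u-jc)$ sends $\Phi$ to an element of $V$ with a pole of order $d+1$, the least possible. Its derivatives span $V$, so $V\subset W$. Multiplication by $x^d/(x-1)^{2d}$ sends $W$ into $V$, and hence this function belongs to $A$.
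\end{proof}

\end{document}
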